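\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\sotimes}{\mathbin{\bar{\otimes}}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\cofi}{hocofiber}
\DeclareMathOperator{\hofi}{hofiber}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
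\newtheorem{exa}[equation]{Example}

\begin{document}

\title{$K$-theory of Leavitt path algebras via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a quiver and $A$ an $H'$-unital ring. We give a short proof that the $K$-theory spectrum of the Leavitt path algebra $L_A(E)$ is naturally the direct sum of the homotopy cofiber of
\[
1-N_E^t\colon K(A)^{(\reg(E))}\to K(A)^{(E_0)}
\]
and two nil terms, namely the reduced $K$-theory of the path algebras of $E$ and of its opposite quiver. The nil terms vanish if $A$ is a regular supercoherent ring or a stable $C^*$-algebra, and their analogues in homotopy $K$-theory vanish for every ring. This recovers the theorem of Ara, Brustenga and Corti\~nas, without their hypotheses of row-finiteness and torsion-freeness. The main step exhibits the $2\times2$ matrices over the Cohn algebra as a localization of a triangular matrix ring, and is checked on the monomial basis.
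\end{abstract}

\maketitle

\section{Introduction}

This article gives a short proof of the theorem of Ara, Brustenga and Corti\~nas \cite{abc} on the $K$-theory of the Leavitt path algebra $L_A(E)=L_\Z(E)\otimes A$. Here $A$ is a ring and $E$ is a quiver, with vertices $E_0$, arrows $E_1$, and source and range maps $s,r$. Let $\reg(E)$ be the set of vertices that emit a finite, nonzero number of arrows; for row-finite $E$ these are the vertices other than the sinks. Let $1-N_E^t$ be the matrix of the map $\Z^{(\reg(E))}\to\Z^{(E_0)}$, $v\mapsto v-\sum_{s(e)=v}r(e)$, and put
\[
\Cof(A,E)=\cofi\bigl(K(A)^{(\reg(E))}\xrightarrow{1-N_E^t}K(A)^{(E_0)}\bigr).
\]
The path algebras $P_A(E)$ and $P_A(E^*)$ of $E$ and of the opposite quiver $E^*$ both retract onto $A^{(E_0)}$. Set
\begin{equation}\label{intro:nil}
\begin{aligned}
NK(A,E)_+&=\hofi\bigl(K(P_A(E))\to K(A^{(E_0)})\bigr),\\
NK(A,E)_-&=NK(A,E^*)_+.
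\end{aligned}
\end{equation}
These are the nil-$K$-spectra of $A^{(E_0)}$ twisted by the bimodules of arrows (see \ref{rem:nil}). We prove (Theorem \ref{thm:main}) that for every quiver $E$ and every $H'$-unital ring $A$ there is a natural equivalence
\begin{equation}\label{intro:main}
K(L_A(E))\cong\Cof(A,E)\oplus NK(A,E)_+\oplus NK(A,E)_-.
\end{equation}
In particular $\pi_*\Cof(A,E)\to K_*(L_A(E))$ is a naturally split monomorphism. This is the main theorem of \cite{abc}, Theorem 6.3, where $E$ is row-finite and $A$ either has local units or is $H'$-unital and torsion-free. The nil terms vanish in each of the following cases:
\begin{itemize}
\item $A$ is regular supercoherent, for instance Noetherian regular (see \ref{thm:reg});
\item $A$ is a stable $C^*$-algebra (see \ref{thm:stable}).
\end{itemize}
For these rings \eqref{intro:main} yields the long exact sequence ($n\in\Z$)
\begin{equation}\label{intro:les}
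K_n(A)^{(\reg(E))}\xrightarrow{1-N_E^t}K_n(A)^{(E_0)}\to K_n(L_A(E))\to K_{n-1}(A)^{(\reg(E))}
\end{equation}
of \cite[7.6, 9.12]{abc}. We also obtain the same sequence in homotopy $K$-theory for all rings (see \ref{thm:kh}), which is \cite[8.6]{abc}. The nil terms of \cite{abc} are defined differently, by means of an endomorphism of the degree zero part of $L_A(E)$. We neither need nor make a term by term comparison with them.

The proof in \cite{abc} writes the algebra of a finite quiver without sources as a corner skew Laurent polynomial ring. It inverts the corner endomorphism, applies the twisted fundamental theorem, computes a colimit over the degree zero part, and then restores the remaining vertices one at a time. Infinite emitters were added in \cite{grtw}. For homotopy invariant theories, Corti\~nas and Montero \cite{cm}, and more generally Lescure \cite{les}, use instead the presentation of $L_A(E)$ as a quotient of the Cohn algebra, together with Pimsner's quasi-homomorphism argument. That argument does not apply to $K$-theory itself, and for regular supercoherent coefficients \cite{cm} goes back to \cite{abc}. Kirstein and Kremer \cite{kk} derive a splitting of the shape \eqref{intro:main} for localized tensor algebras from the theory of pushouts of stable $\infty$-categories of \cite{lt2}. Their setting includes finite quivers without sinks and unital coefficients, so in that case it is the proof, rather than the formula, that we offer as new.

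We also go through the Cohn algebra $C$, but we compute its $K$-theory exactly. Let $P,P^*\subset C$ be the two path algebras. The observation on which everything rests is that $P+P^*$ is a $(P^*,P)$-bimodule, and that the cokernel of the inclusion
\[
\begin{pmatrix}P^*&P+P^*\\0&P\end{pmatrix}\subset M_2C
\]
is a direct sum of perfect modules with no self-extensions. For unital $A$, this gives \eqref{intro:main} from the localization and additivity theorems alone, for all quivers at once. The closest earlier argument is that of Land and Tamme \cite[\S4]{lt1}, who compute the $K$-theory of the Toeplitz ring, the Cohn algebra of a single loop, and deduce the fundamental theorem. The idea of gluing two rings along a bimodule and localizing is taken from their work \cite{lt1,lt2}; localizations of triangular rings go back to Schofield \cite{scho}. We need none of their general constructions, because here the localized ring is known in advance.

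The paper has five further sections. Section \ref{sec:tri} contains a form of the localization theorem of Neeman and Ranicki \cite{nr} and its application to triangular rings. In Section \ref{sec:cohn} we compute the $K$-theory of the Cohn algebra, and in Section \ref{sec:leavitt} we deduce \eqref{intro:main}. The remaining sections deal with the nil terms. Their vanishing for regular coefficients is in essence the theorem of Gersten \cite{ger} and Waldhausen \cite{wald} on tensor algebras; Section \ref{sec:reg} proves it with the same triangular ring lemma. In Section \ref{sec:kh} the grading of the path algebra disposes of homotopy $K$-theory and of stable $C^*$-algebras.

\section{$K$-theory of triangular matrix rings}\label{sec:tri}

In this section each ring $\Lambda$ comes with a family of orthogonal idempotents $p_i$ such that $\Lambda=\bigoplus_{i,j}p_i\Lambda p_j$, and homomorphisms preserve these families. For finite quivers only unital rings will occur. Modules are right modules $V$ with $V\Lambda=V$. We write $D(\Lambda)$ for the derived category, with its usual enhancement, and $\Perf(\Lambda)$ for the thick subcategory generated by the $p_i\Lambda$. All $K$-theory spectra are nonconnective, and $K(\Lambda)=K(\Perf(\Lambda))$. For a set $\cX$ of perfect complexes, $\thick(\cX)\subset\Loc(\cX)$ denote the thick and the localizing subcategories it generates. We use two standard facts (see \cite{bgt,sch}).
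\begin{itemize}
\item \emph{Additivity.} A cofiber sequence $F'\to F\to F''$ of exact functors gives $K(F)\simeq K(F')+K(F'')$. In particular, the $K$-theory of a triangular matrix ring is the sum of the $K$-theories of its diagonal entries.
\item \emph{Localization.} If an exact functor $\Perf(\Lambda)\to\Perf(\Gamma)$ kills $\cX$ and induces an equivalence up to direct summands $\Perf(\Lambda)/\thick(\cX)\to\Perf(\Gamma)$, then $K(\thick(\cX))\to K(\Lambda)\to K(\Gamma)$ is a homotopy fibration. Moreover, the functor $\Perf(\Lambda)/\thick(\cX)\to D(\Lambda)/\Loc(\cX)$ is always fully faithful \cite[Theorem 2.1]{nee}.
\end{itemize}

\begin{lem}\label{lem:loc}
Let $f\colon\Lambda\to\Gamma$ be a homomorphism and $\cX\subset\Perf(\Lambda)$ a set. Assume that
\begin{enumerate}
\item[(a)] $X\lotimes_\Lambda\Gamma=0$ for all $X\in\cX$;
\item[(b)] the kernel and cokernel of $f$, as right $\Lambda$-modules, belong to $\Loc(\cX)$.
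\end{enumerate}
Then $K(\thick(\cX))\to K(\Lambda)\to K(\Gamma)$ is a homotopy fibration.
\end{lem}
\begin{proof}
Put $Q=D(\Lambda)/\Loc(\cX)$. By (a) and adjunction, no object of $\Loc(\cX)$ has a nonzero map to $p_i\Gamma[n]$. Thus maps into $p_i\Gamma[n]$ are the same in $D(\Lambda)$ and in $Q$. By (b), $p_i\Lambda\to p_i\Gamma$ is invertible in $Q$. Hence
\[
\Hom_Q(p_j\Lambda,p_i\Lambda[n])=\Hom_{D(\Lambda)}(p_j\Lambda,p_i\Gamma[n])=\Hom_{D(\Gamma)}(p_j\Gamma,p_i\Gamma[n]).
\]
So $\Perf(\Lambda)/\thick(\cX)\to\Perf(\Gamma)$ is fully faithful on generators, hence fully faithful, and its image contains the generators $p_i\Gamma$.
\end{proof}

Now let $S\subset B_1,B_2\subset\Gamma$ be subrings containing the $p_i$, and let $W\subset\Gamma$ be a $(B_1,B_2)$-subbimodule containing $S$, and therefore $B_1$ and $B_2$. Put
\[
\Lambda=\begin{pmatrix}B_1&W\\0&B_2\end{pmatrix}\subset M_2\Gamma .
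\]
We write $\Lambda$-modules as rows $(U,V)$, where $U$ is a $B_1$-module, $V$ is a $B_2$-module, and $W$ acts by a $B_2$-linear map $U\otimes_{B_1}W\to V$. The second row of $\Lambda$ is a submodule of the first. The quotient is an $(S,\Lambda)$-bimodule $X=(B_1,W/B_2)$, with projective resolution
\begin{equation}\label{res}
0\to(0,B_2)\to(B_1,W)\to X\to0 .
\end{equation}
Put $X_i=p_iX$ and $\cT=\thick\{X_i\}$, and consider the functor
\[
F=-\lotimes_SX\colon\Perf(S)\to\cT .
\]

\begin{lem}\label{lem:tri}
Assume that the $\Lambda$-module $(\Gamma,\Gamma/B_2)$ belongs to $\Loc\{X_i\}$. Then there is a homotopy fibration
\[
K(\cT)\to K(B_1)\oplus K(B_2)\to K(\Gamma).
\]
The second map is induced by the inclusions. The composite of $K(F)$ with the first is $(\iota_1,-\iota_2)$, where $\iota_k$ is induced by $S\subset B_k$.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:loc} to $\Lambda\subset M_2\Gamma$. The map $(0,p_iB_2)\to(p_iB_1,p_iW)$ is left multiplication by $\left(\begin{smallmatrix}0&p_i\\0&0\end{smallmatrix}\right)$, which becomes invertible over $M_2\Gamma$. This proves (a). The two rows of $M_2\Gamma/\Lambda$ are $(\Gamma,\Gamma/B_2)/X$ and $(\Gamma,\Gamma/B_2)$, which proves (b). Finally $K(\Lambda)=K(B_1)\oplus K(B_2)$ and $K(M_2\Gamma)=K(\Gamma)$, and the last assertion is additivity applied to \eqref{res}.
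\end{proof}

\section{$K$-theory of the Cohn algebra}\label{sec:cohn}

Fix a quiver $E$ and a unital ring $R$. The ring $C_\Z(E)$ is generated by orthogonal idempotents $v\in E_0$ and by elements $e,e^*$ for $e\in E_1$, with relations
\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e).
\]
The \emph{Cohn algebra} is $C=C_\Z(E)\otimes R$. It is a free $R$-module on the monomials $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths with $r(\alpha)=r(\beta)$; vertices count as paths of length $0$. (For fields see \cite[Proposition 1.5.6]{aas}. The monomials span $C_\Z(E)$ and are independent over $\Q$, whence the general case.) Let $S$, $P$ and $P^*$ be the spans of the vertices, of the paths $\alpha$, and of the $\beta^*$, respectively. Thus
\[
S=R^{(E_0)}=P\cap P^*,\qquad P=P_R(E),\qquad P^*=P_R(E^*).
\]
Sending the arrows to zero retracts $P$ and $P^*$ onto $S$, so that $K(P)=K(S)\oplus NK(R,E)_+$ and $K(P^*)=K(S)\oplus NK(R,E)_-$. The relations give
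\begin{equation}\label{prod}
\beta^*\alpha=\begin{cases}\gamma&\text{if }\alpha=\beta\gamma,\\ \gamma^*&\text{if }\beta=\alpha\gamma,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{thm}\label{thm:cohn}
The inclusions of $S$, $P$ and $P^*$ in $C$ induce an equivalence
\[
K(S)\oplus NK(R,E)_+\oplus NK(R,E)_-\xrightarrow{\ \sim\ }K(C).
\]
\end{thm}
\begin{proof}
By \eqref{prod}, $W=P+P^*$ equals $P^*P$, so it is a $(P^*,P)$-bimodule. Take $\Gamma=C$, $B_1=P^*$ and $B_2=P$ in Lemma \ref{lem:tri}. Then $X_v=(vP^*,vW/vP)$. Its first component has as a basis the $\beta^*$ with $r(\beta)=v$, and its second component those among them with $|\beta|>0$. For a path $\alpha$, left multiplication by $\alpha$ is a $\Lambda$-linear map $X_{r(\alpha)}\to(C,C/P)$. The sum of these maps,
\[
\bigoplus_\alpha X_{r(\alpha)}\to(C,C/P),
\]
is bijective on bases, because $C$ has the basis $\{\alpha\beta^*\}$ and $C/P$ has the basis $\{\alpha\beta^*:|\beta|>0\}$. So the lemma applies.

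By \eqref{res}, $\mathbf{R}\!\Hom_\Lambda(X_w,X_v)$ is the complex
\[
vP^*w\to v(W/P)w
\]
in degrees $0$ and $1$, with differential induced by $P^*\subset W$. This map is onto, with kernel $v(P^*\cap P)w=vSw$. Hence $F\colon\Perf(S)\to\cT$ is fully faithful on generators, and so it is an equivalence. We obtain a homotopy fibration
\[
K(S)\xrightarrow{(\iota_1,-\iota_2)}K(P^*)\oplus K(P)\to K(C).
\]
Since $\iota_1$ and $\iota_2$ are split injections with complements $NK(R,E)_-$ and $NK(R,E)_+$, the theorem follows.
\end{proof}

\section{$K$-theory of the Leavitt algebra}\label{sec:leavitt}

We keep the notation of Section \ref{sec:cohn}. For $v\in\reg(E)$ consider the idempotent
\[
q_v=v-\sum_{s(e)=v}ee^*\in C .
\]
The \emph{Leavitt path algebra} is $L=L_R(E)=C/I$, where $I$ is the ideal generated by the $q_v$. We have $q_ve=0=e^*q_v$ for every arrow $e$. Hence $I$ is spanned by the elements $\alpha q_v\beta^*$ with $r(\alpha)=r(\beta)=v\in\reg(E)$. By \eqref{prod} these multiply as matrix units, and $aq_v\neq0$ for $0\neq a\in R$. So they form an $R$-basis of $I$, and
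\begin{equation}\label{ideal}
I=\bigoplus_{r(\alpha)\in\reg(E)}\alpha q_{r(\alpha)}C,\qquad \alpha q_{r(\alpha)}C\cong q_{r(\alpha)}C,\qquad q_vCq_w=\delta_{v,w}Rq_v .
\end{equation}
In particular, the inclusion $I\subset C$ for $R=\Z$ remains injective after tensoring with any $\Z/n$. Thus $L_\Z(E)$ is torsion-free.

An inclusion of quivers $E'\subset E$ is \emph{complete} if each $v\in\reg(E')$ emits the same arrows in $E'$ as in $E$. Naturality in $E$ refers to such inclusions.

\begin{prop}\label{prop:unital}
For unital $R$ there is an equivalence, natural in $R$ and $E$,
\[
\Cof(R,E)\oplus NK(R,E)_+\oplus NK(R,E)_-\xrightarrow{\ \sim\ }K(L_R(E)).
\]
\end{prop}
\begin{proof}
Let $q\colon R^{(\reg(E))}\to C$ be the homomorphism $v\mapsto q_v$. The modules $q_vC$ are projective and vanish over $L$, and by \eqref{ideal} $I$ is a direct sum of copies of them. So Lemma \ref{lem:loc} applies to $C\to L$. By the last identity in \eqref{ideal}, $q$ identifies $\Perf(R^{(\reg(E))})$ with $\thick\{q_vC\}$. This gives a homotopy fibration
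\begin{equation}\label{fib}
K(R)^{(\reg(E))}\xrightarrow{K(q)}K(C)\to K(L).
\end{equation}
For $v\in\reg(E)$ there is an isomorphism of $(R,C)$-bimodules
\begin{equation}\label{bimod}
vC\xrightarrow{\ \sim\ }q_vC\oplus\bigoplus_{s(e)=v}r(e)C,\qquad x\mapsto\bigl(q_vx,(e^*x)_e\bigr),
\end{equation}
with inverse $(y,(x_e))\mapsto y+\sum ex_e$. By additivity, $K(q)$ is therefore homotopic to $1-N_E^t$ followed by $K(S)\to K(C)$. In terms of Theorem \ref{thm:cohn} it is the map $(1-N_E^t,0,0)$, whose cofiber is the sum in the statement.

The maps in Theorem \ref{thm:cohn} and in \eqref{fib} come from ring homomorphisms that are natural in $R$ and $E$. The isomorphism \eqref{bimod} is natural as well, and hence so is the homotopy it induces. Thus the equivalence is natural as a map of diagrams of spectra.
\end{proof}

\begin{exa}\label{exa:bass}
For one vertex and one loop, $L=R[t,t^{-1}]$ and $1-N_E^t=0$. The proposition is then the fundamental theorem of $K$-theory. In particular, $K_{n-1}(R)$ is a natural direct summand of $K_n(R[t,t^{-1}])$.
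\end{exa}

For an arbitrary ring $A$, let $\tilde A=A\oplus\Z$ be its unitization and $K(A)=\hofi(K(\tilde A)\to K(\Z))$. The ring $A$ is called \emph{$H'$-unital} if $\Z\lotimes_{\tilde A}A=0$. This condition holds for unital rings and passes to filtered colimits, so it holds for rings with local units. It also holds for $C^*$-algebras \cite{sw}. Suslin's excision theorem \cite{sus} (see also \cite{tam}) says that if an ideal $A$ of a ring $\Gamma$ is $H'$-unital, then $K(A)\to K(\Gamma)\to K(\Gamma/A)$ is a homotopy fibration. For the rings of Section \ref{sec:tri}, which are filtered colimits of unital rings, the two definitions of $K$ agree.

\begin{lem}\label{lem:huni}
Let $B$ be a torsion-free ring with local units. If $A$ is $H'$-unital, then so is $J=B\otimes A$.
\end{lem}
\begin{proof}
By passage to filtered colimits we may assume that $B$ is unital. Then $a\mapsto1\otimes a$ defines a homomorphism $\tilde A\to\tilde J$. As $B$ is flat over $\Z$, we have $\Z\lotimes_{\tilde A}J=B\otimes(\Z\lotimes_{\tilde A}A)=0$. Hence $\Z\lotimes_{\tilde A}\tilde J\cong\Z\lotimes_{\tilde A}\Z\cong\Z$ as right $\tilde J$-modules, and therefore
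\[
\Z\lotimes_{\tilde J}J\cong(\Z\lotimes_{\tilde A}\tilde J)\lotimes_{\tilde J}J\cong\Z\lotimes_{\tilde A}J=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $E$ be a quiver and $A$ an $H'$-unital ring. There is an equivalence, natural in $A$ and $E$,
\[
\Cof(A,E)\oplus NK(A,E)_+\oplus NK(A,E)_-\xrightarrow{\ \sim\ }K(L_A(E)).
\]
In particular, $\pi_*\Cof(A,E)\to K_*(L_A(E))$ is a naturally split monomorphism, with cokernel $NK_*(A,E)_+\oplus NK_*(A,E)_-$.
\end{thm}
\begin{proof}
Let $B$ be any of the rings $\Z^{(E_0)}$, $P_\Z(E)$, $P_\Z(E^*)$, $L_\Z(E)$. By Lemma \ref{lem:huni} and excision, $K(B\otimes A)=\hofi(K(B\otimes\tilde A)\to K(B))$. So it suffices to apply Proposition \ref{prop:unital} to $\tilde A\to\Z$ and take homotopy fibers.
\end{proof}

\section{Path algebras with regular supercoherent coefficients}\label{sec:reg}

A unital ring $R$ is \emph{coherent} if its finitely presented modules are closed under kernels, and \emph{regular coherent} if in addition they have finite projective dimension. It is \emph{regular supercoherent} if moreover each $R[t_1,\dots,t_p]$ is coherent. We work with right modules; the left-handed statements follow by passing to opposite rings and quivers.

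We use two general theorems, both valid for $K_n$ with $n\ge0$. By the theorem of the heart \cite{bar}, a stable $\infty$-category with a bounded $t$-structure has the same $K$-groups as its heart. By d\'evissage \cite[Theorem 4]{qui}, an abelian category $\cA$ has the same $K$-groups as a full subcategory $\cA_0$ closed under subobjects, quotients and finite sums, provided each object of $\cA$ has a finite filtration with quotients in $\cA_0$. The next proof follows the strategy of \cite{wald}, and combines the two theorems as in \cite{bl}.

\begin{prop}\label{prop:coh}
If $R$ is regular coherent, then $NK_n(R,E)_\pm=0$ for all $E$ and all $n\ge1$.
\end{prop}
\begin{proof}
It suffices to treat the sign $+$. Since $P$ is the filtered union of the path algebras of the finite subquivers, we may assume that $E$ is finite. Write $P=\bigoplus_kP_k$ for the grading by length, and put $M=P_1$. In Lemma \ref{lem:tri} take
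\[
\Gamma=P,\qquad B_1=B_2=S,\qquad W=S\oplus M .
\]
A $\Lambda$-module is now a pair of $S$-modules $(U,V)$ with maps $a\colon U\to V$ and $b\colon U\otimes_SM\to V$. The module $X$ is $(S,M)$, with $a=0$ and $b=\mathrm{id}$. The submodules $(P_{<k},P_{\le k}/S)$ exhaust $(P,P/S)$, with successive quotients $(P_k,P_{k+1})=\bigoplus_{|\alpha|=k}X_{r(\alpha)}$. So the lemma applies, and gives a homotopy fibration
\begin{equation}\label{kron}
K(\cT)\to K(S)\oplus K(S)\to K(P).
\end{equation}

A $\Lambda$-module with $b$ bijective amounts to an $S$-module $U$ with a map $\theta=b^{-1}a\colon U\to U\otimes_SM$. Let $\cA$ be the category of those for which $U$ is finitely presented and the iterate $\theta^k\colon U\to U\otimes_SM^{\otimes k}$ is zero for large $k$. Let $\cA_0\subset\cA$ be defined by $\theta=0$. It consists of the modules $U\otimes_SX$, and is equivalent to the category of finitely presented $S$-modules.

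The ring $S$ is coherent, and $M$ is finitely generated projective on each side. Hence $\cA$ is closed under kernels, cokernels and extensions of $\Lambda$-modules, and the $\ker\theta^k$ give each object a finite filtration in $\cA$ with quotients in $\cA_0$. Also $\cA_0\subset\cT$, because $S$ is regular and $X$ is flat over $S$. It follows that $\cT$ is exactly the category of complexes with bounded homology in $\cA$, for the latter is thick, contains $X$, and is generated by $\cA_0$.

Thus $\cT$ has a bounded $t$-structure with heart $\cA$, and $F\colon\Perf(S)\to\cT$ is $t$-exact and induces the inclusion $\cA_0\subset\cA$ on hearts. By the two theorems above, $K_n(F)$ is an isomorphism for $n\ge0$. In these degrees the first map of \eqref{kron} is therefore the injection $(1,-1)\colon K_n(S)\to K_n(S)\oplus K_n(S)$. So $K_n(S)\to K_n(P)$ is an isomorphism for $n\ge1$.
\end{proof}

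\begin{rem}\label{rem:nil}
The construction of \eqref{kron} uses no hypothesis on $E$ or on the unital ring $R$. It shows that $NK(R,E)_+\cong\Sigma\cofi K(F)$. Here $\cT$ is generated by the twisted endomorphisms $U\to U\otimes_SM$ which are zero. So $NK(R,E)_+$ is a twisted nil-$K$-spectrum in the usual sense (cf.\ \cite{wald,kk}).
\end{rem}

The following lemma is known (see \cite{bih}); we include a proof.

\begin{lem}\label{lem:laurent}
If $R$ is regular supercoherent, then so is $B=R[t,t^{-1}]$.
\end{lem}
\begin{proof}
Each $B[t_1,\dots,t_p]$ is a central localization of a coherent ring, and so is coherent. A finitely presented $B$-module $V$ is resolved by the complex
\[
V\otimes_RB\to V\otimes_RB,\qquad x\otimes b\mapsto xt\otimes b-x\otimes tb .
\]
The diagram of $R$-modules $t,1\colon V\rightrightarrows V$ is a filtered colimit of diagrams $U\rightrightarrows U'$ of finitely presented ones. So this complex is a filtered colimit of complexes $U\otimes_RB\to U'\otimes_RB$, which are perfect because $R$ is regular coherent. As $V$ has a resolution by finitely generated projectives, $\Hom_{D(B)}(V,-)$ commutes with this uniformly bounded colimit. Hence $V$ is a retract of a perfect complex, and has finite projective dimension.
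\end{proof}

\begin{thm}\label{thm:reg}
Let $R$ be a regular supercoherent ring and $E$ a quiver. Then $NK(R,E)_\pm=0$. Consequently $K(L_R(E))\cong\Cof(R,E)$, and \eqref{intro:les} is exact for $A=R$.
\end{thm}
\begin{proof}
As before we may take $E$ finite for the first assertion. By Example \ref{exa:bass}, applied to $P\to S$ and to $P^*\to S$, the group $NK_{n-1}(R,E)_\pm$ is a direct summand of $NK_n(R[t,t^{-1}],E)_\pm$. Descending induction on $n$, using Proposition \ref{prop:coh} and Lemma \ref{lem:laurent}, gives the vanishing in all degrees. The rest is Proposition \ref{prop:unital}.
\end{proof}

\section{Homotopy $K$-theory and stable coefficients}\label{sec:kh}

For any ring $A$, the formula
\begin{equation}\label{htpy}
h(\alpha\otimes a)=\alpha\otimes t^{|\alpha|}a
\end{equation}
defines a homomorphism $P_A(E)\to P_{A[t]}(E)$. At $t=1$ it is the identity, and at $t=0$ it is the retraction onto $A^{(E_0)}$. Both results of this section come from this homotopy.

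Weibel's homotopy $K$-theory \cite{kh} of a ring $B$ with local units is the realization $KH(B)=|K(B\otimes\Z[\Delta^\bullet])|$, where $\Z[\Delta^n]=\Z[t_0,\dots,t_n]/(\sum t_i-1)$. The functor $KH$ is defined on all rings, is invariant under polynomial homotopies, and satisfies excision for every ideal.

\begin{thm}\label{thm:kh}
For every ring $A$ and every quiver $E$,
\[
KH(L_A(E))\cong\cofi\bigl(KH(A)^{(\reg(E))}\xrightarrow{1-N_E^t}KH(A)^{(E_0)}\bigr).
\]
\end{thm}
\begin{proof}
For unital $A$, apply Proposition \ref{prop:unital} to the simplicial ring $A\otimes\Z[\Delta^\bullet]$ and take realizations. The nil terms become the fibers of $KH(P)\to KH(S)$ and $KH(P^*)\to KH(S)$, which vanish by \eqref{htpy}. For general $A$, take homotopy fibers along $\tilde A\to\Z$ and use excision.
\end{proof}

Let $\cK$ be the algebra of compact operators. A $C^*$-algebra $\fB$ is \emph{stable} if $\fB\cong\fB\sotimes\cK$. We use Higson's homotopy invariance theorem \cite{hig} in the following form (see \cite[\S7]{friendly}). Let $G$ be a split exact functor from $C^*$-algebras to abelian groups which inverts the corner inclusions $\fA\to M_2\fA$. Then $\fA\mapsto G(\fA\sotimes\cK)$ is invariant under continuous homotopies.

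\begin{thm}\label{thm:stable}
Let $\fB$ be a stable $C^*$-algebra and $E$ a quiver. Then $NK(\fB,E)_\pm=0$. Consequently $K(L_\fB(E))\cong\Cof(\fB,E)$, and \eqref{intro:les} is exact for $A=\fB$.
\end{thm}
\begin{proof}
Put $G(\fA)=K_n(P_\Z(E)\otimes\fA)$. By Lemma \ref{lem:huni}, the rings $P_\Z(E)\otimes\fA$ satisfy excision. Hence $G$ is split exact, and it inherits matrix invariance from the $K$-theory of unital rings. Since $\fB$ is stable, Higson's theorem shows that the evaluations at $0$ and $1$ induce the same map $G(C([0,1],\fB))\to G(\fB)$. Now read \eqref{htpy} as a homomorphism $P_\Z(E)\otimes\fB\to P_\Z(E)\otimes C([0,1],\fB)$. It follows that the retraction of $P_\fB(E)$ onto $\fB^{(E_0)}$ induces the identity of $K_n(P_\fB(E))$. Thus $NK_n(\fB,E)_+=0$ for all $n$, and the same holds for $E^*$. Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
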